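\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Annular capacity of stably non-displaceable subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{abstract}
Kawasaki and Orita computed the annular capacity of the Lagrangian torus $\T^n\subset\T^{2n}$.
We extend their computation to every compact subset $X$ of a closed symplectic manifold $N$ such that $X\times\T^k$ is non-displaceable in $N\times T^*\T^k$ for all $k$.
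This condition turns out to be equivalent to the validity of Kawasaki's conjectured formula for every number of annulus factors.
For surfaces the condition with $k=1$ suffices, which proves Kawasaki's conjecture in dimension two.
The periodic trajectories are derived from non-displaceability by a finite-dimensional variational argument, without Floer homology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout the paper, $X$ is a compact subset of a closed connected symplectic manifold $(N,\omega_N)$.
We identify $\T^k=(\R/\Z)^k$ with the zero section of $T^*\T^k$.
The set $X$ is \emph{$k$-stably displaceable} if some Hamiltonian diffeomorphism of $N\times T^*\T^k$ displaces $X\times\T^k$ from itself; for $k=1$ one says \emph{stably displaceable}.
This property passes from $k$ to $k+1$.
We call $X$ \emph{$\infty$-stably non-displaceable} if it is not $k$-stably displaceable for any $k$.
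Every heavy set has this property \cite[Theorems 1.4 and 1.7]{EP}; see also \cite[Section 1]{Ka}.
So does the standard Lagrangian torus $\T^n\subset\T^{2n}$, by \cite{LS} and passage to a covering.

Equip $A_R=(-R,R)\times\R/\Z$ with the form $dp\wedge dq$, and put $L_u=\{u\}\times\R/\Z$.
Let $(\alpha_\ell,0_N)$ be the class of loops in $A_R\times N$ which wind $\ell$ times around the annulus and are contractible in $N$.
Periodic trajectories always have period one.
We call $N$ \emph{weakly exact} if $\omega_N$ vanishes on $\pi_2(N)$.
In that case a loop $x$ in the class $(\alpha_\ell,0_N)$ has the action
\[
\mathcal{A}_H(x)=\int_0^1H(t,x(t))\,dt-\int_xp\,dq-\int_D\omega_N,
\]
where $D$ is a disc bounded by the projection of $x$ to $N$.
We prove the following.

\begin{theorem}\label{thm:main}
Let $X\subset N$ be $\infty$-stably non-displaceable, and let $R>0$, $u\in(-R,R)$ and $\ell\in\Z$.
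Every compactly supported Hamiltonian $H\colon[0,1]\times A_R\times N\to\R$ with
\[
R|\ell|+u\ell\le c=\inf_{[0,1]\times L_u\times X}H
\]
has a periodic trajectory $x$ in the class $(\alpha_\ell,0_N)$.
If $N$ is weakly exact, then $x$ can be chosen with $\mathcal{A}_H(x)\ge c-u\ell$.
\end{theorem}

For $(N,X)=(\T^{2n},\T^n)$ this is the existence statement, with the action bound, of Kawasaki and Orita \cite[Theorem 1.1]{KO}.
Their lower bound on the number of non-degenerate trajectories is not considered here.

The proof in \cite{KO} computes filtered Floer homology and depends on the explicit geometry of the torus.
Our hypothesis provides no homology to compute, so we argue by contradiction: if the trajectory does not exist, we construct a stable displacement of $X$.
The tool is a selector $\sigma$, defined by an order relation on Hamiltonians in the spirit of Eliashberg and Polterovich \cite{ElP}.
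Allais and Arlove \cite{AA} proved that such order selectors are spectral for Legendrian submanifolds, and left the case of diffeomorphisms open.
We enlarge the order by allowing auxiliary variables, as for the generating families of \cite{LS}.
The main new point is that the resulting selector is governed by contractible periodic trajectories (Theorem \ref{thm:variation}).

Theorem \ref{thm:main} is sharp, as we now express in terms of the capacity of Biran, Polterovich and Salamon \cite{BPS}.
Following \cite{KO}, let $C(N,X;R,u,\ell,a)$ be the infimum of the numbers $c>0$ with the following property: each compactly supported $H\colon S^1\times A_R\times N\to\R$ with $H\ge c$ on $S^1\times L_u\times X$ has a periodic trajectory in $(\alpha_\ell,0_N)$ of action at least $a$.
For $a=-\infty$ the condition on the action is void, and the definition applies to every $N$.

\begin{theorem}\label{thm:capacity}
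If $X\subset N$ is $\infty$-stably non-displaceable, then
\[
C(N,X;R,u,\ell,-\infty)=R|\ell|+u\ell .
\]
If in addition $N$ is weakly exact, then for all $a\in\R$
\[
C(N,X;R,u,\ell,a)=\max\{R|\ell|+u\ell,\,a+u\ell\}.
\]
\end{theorem}

Kawasaki \cite{Ka} also allows several annuli.
For $\mathbf{R}\in\R_{>0}^n$ and $e\in\Z^n$, put $I_{\mathbf R}=\prod_i(-R_i,R_i)$.
Define $C(N,X,\mathbf{R};e)$ as above, with $a=-\infty$, using the manifold $I_{\mathbf R}\times\T^n\times N$, the subset $\{0\}\times\T^n\times X$ and the class $(e,0_N)$.

\begin{conjecture}[{\cite{Ka}; for $n=1$ see also \cite{KO}}]\label{conj}
If $X$ is not $n$-stably displaceable, then for all $\mathbf R\in\R_{>0}^n$ and $e\in\Z^n$
\begin{equation}\label{eq:conj}
C(N,X,\mathbf{R};e)=\sum_{i=1}^nR_i|e_i|.
\end{equation}
\end{conjecture}

For heavy subsets of monotone manifolds, Kawasaki \cite{Ka} bounded the left side by twice the right side plus a constant.
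Using \cite{Po2}, he also proved the analogue of the conjecture in which invariant measures replace periodic trajectories.
Sharp values were found in \cite{KO} for the torus, and by Ishiguro \cite{Is} for a two-set capacity on surfaces and on their products with aspherical manifolds.
We determine exactly which sets satisfy \eqref{eq:conj} for all $n$.

\begin{theorem}\label{thm:iff}
The following conditions on $X\subset N$ are equivalent.
\begin{enumerate}
\item $X$ is $\infty$-stably non-displaceable.
\item The equality \eqref{eq:conj} holds for all $n$, $\mathbf R$ and $e$.
\item $C(N,X,\mathbf{R};e)$ is finite for all $n$, $\mathbf R$ and $e$.
\end{enumerate}
\end{theorem}

In particular, Conjecture \ref{conj} holds for all heavy sets, with no monotonicity assumption.
For an arbitrary $X$ it holds for all but finitely many $n$, since either (1) holds or its hypothesis fails for large $n$.
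On surfaces there are no exceptions.

\begin{theorem}\label{thm:surface}
If $\dim N=2$ and $X$ is $k$-stably displaceable for some $k$, then $X$ is stably displaceable.
Hence Conjecture \ref{conj} holds for all surfaces and all $n$.
\end{theorem}

We do not prove Conjecture \ref{conj} in full when $\dim N\ge4$, because our displacement uses an uncontrolled number of factors $T^*S^1$.
By Theorem \ref{thm:iff}, a counterexample would have to be a set which is not $n$-stably displaceable but is $k$-stably displaceable for some $k>n$.
We do not know whether such a set exists.

Section \ref{sec:order} defines the selector and relates it to stable displacement.
Section \ref{sec:variation} relates it to periodic trajectories.
Theorems \ref{thm:main}, \ref{thm:capacity} and \ref{thm:iff} are proved in Section \ref{sec:capacity}, and Theorem \ref{thm:surface} in Section \ref{sec:surface}.

\section{Stabilized order}\label{sec:order}

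In this section and the next, $(M,\omega)$ is a closed connected symplectic manifold and $\mathcal H=C^\infty([0,1]\times M)$.
Our sign convention is $\iota_{X_K}\omega=-dK$.
A \emph{trajectory} of $K\in\mathcal H$ is an integral curve $\gamma\colon[0,1]\to M$ of $X_K$, not necessarily closed.
Functions on $M$ and real numbers are regarded as elements of $\mathcal H$.

\subsection{Families of Hamiltonians}

\begin{definition}
A \emph{family} consists of a non-degenerate quadratic form $Q$ on $\R^k$, $k\ge0$, and a continuous function
\[
F\colon I\times\R^k\times[0,1]\times M\to\R,\qquad F=F(\tau,\xi,t,x).
\]
Here $I$ is a compact interval, divided into finitely many closed subintervals over each of which $F$ is smooth, and $\partial_\xi F$ is required to be bounded.
For a trajectory $\gamma$ of $F_{\tau,\xi}=F(\tau,\xi,\cdot,\cdot)$ put
\[
D_\xi(\gamma)=dQ(\xi)+\int_0^1\partial_\xi F(\tau,\xi,t,\gamma(t))\,dt,\qquad
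D_\tau(\gamma)=\int_0^1\partial_\tau F(\tau,\xi,t,\gamma(t))\,dt .
\]
We call $\gamma$ \emph{critical} if $D_\xi(\gamma)=0$.
The family \emph{joins} $K$ to $K'$ if, for all $\xi$, $F_{\tau,\xi}$ equals $K$ at the left end of $I$ and $K'$ at the right end.
We write $K\preceq K'$ if some family joins $K$ to $K'$ and has $D_\tau\ge0$ on all critical trajectories.
\end{definition}

At a division point, conditions on $D_\tau$ are imposed on each subinterval separately.
A \emph{reparametrization} is a smooth non-decreasing map $g\colon[0,1]\to[0,1]$ fixing $0$ and $1$.
We put $K^g(t,x)=g'(t)K(g(t),x)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The relation $\preceq$ is transitive and is preserved by adding the same constant to both sides. If $K\le K'$, then $K\preceq K'$.
\item Suppose that a family joins $K$ to $K'$ and that $D_\tau\ge-c(\tau)$ on critical trajectories, where $c$ is a step function. Then $K\preceq K'+\int_Ic$.
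\item $K$ and $K^g$ are joined, in either direction, by a family with $k=0$ and $D_\tau=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For transitivity, concatenate the two families in $\tau$ and use the direct sum of their quadratic forms.
If $K\le K'$, interpolate linearly.
For (2), add a primitive of $c$ to $F$.
For (3), put $g_\tau=(1-\tau)\mathrm{id}+\tau g$.
Along a trajectory $\gamma$ of $K^{g_\tau}$ we have
\[
(\partial_\tau K^{g_\tau})(t,\gamma(t))=\frac{d}{dt}\Bigl(\partial_\tau g_\tau(t)\,K\bigl(g_\tau(t),\gamma(t)\bigr)\Bigr),
\]
and $\partial_\tau g_\tau$ vanishes at $t=0,1$.
\end{proof}

\subsection{Loops and displacement}

The next lemma extends to families the suspension of Hamiltonian loops used in \cite{Po1}.

\begin{lemma}\label{lem:loop}
Let $Y\subset M$ be compact, and let $(F,Q)$ be a family over $I\times\R^k$ joining a Hamiltonian to itself.
Suppose that $D_\tau\ge c(\tau)$ on all critical trajectories starting in $Y$, where $c$ is a step function with $\int_Ic>0$.
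Then $Y$ is $(k+1)$-stably displaceable.
\end{lemma}

\begin{proof}
Reparametrize $\tau$ so that it pauses at the ends of $I$, at the division points and at the jumps of $c$.
Then $F$ is smooth in $\tau\in\R/\Z$, and the lower bound becomes a smooth function with positive integral.
After adding a suitable periodic function of $\tau$ to $F$, we have $D_\tau>0$ on all critical trajectories starting in $Y$.

Choose linear coordinates with $Q=\frac12\sum\epsilon_j\xi_j^2$, $\epsilon_j=\pm1$, and let $B>0$ bound all $|\partial_{\xi_j}F|$.
Put $h(q)=3B\sin2\pi q$, so that $hh'=9\pi B^2\sin4\pi q$.
Consider the two arcs of the graph $p=-\epsilon_jh(q)h'(q)$ over $|q|\le\frac18$ and $|q-\frac12|\le\frac18$.
They cross the strip $\{|p|\le6\pi B^2\}\subset T^*S^1$ completely, and $h'\ne0$ on them.
Join them by one arc above the strip and one arc below it, so as to obtain an embedded curve $\Gamma_j$ which winds once around the cylinder.
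Adjusting the added arcs, we arrange $\int_{\Gamma_j}p\,dq=0$.
Then $\Gamma_j$ is Hamiltonian isotopic to the zero section.

On $M\times T^*\T^{k+1}$ consider the Hamiltonian
$F(q_0,h(q_1),\dots,h(q_k),t,x)$.
Under its flow $q$ is constant, and $x$ follows a trajectory $\gamma$ of $F_{\tau,\xi}$ with $\tau=q_0$ and $\xi_j=h(q_j)$.
In time one, $p_0$ decreases by $D_\tau(\gamma)$ and $p_j$ decreases by $h'(q_j)\int_0^1\partial_{\xi_j}F\,dt$.
Suppose that a point of $Y\times\{p_0=0\}\times\prod_j\Gamma_j$ is carried into $\{p=0\}$.
Its coordinates satisfy
\[
p_j=h'(q_j)\int_0^1\partial_{\xi_j}F\,dt\qquad(1\le j\le k),
\]
so $|p_j|\le6\pi B^2$.
Hence $p_j=-\epsilon_j\xi_jh'(q_j)$ and $h'(q_j)\ne0$.
This means that $\gamma$ is critical.
It starts in $Y$ and has $D_\tau(\gamma)=0$, a contradiction.
Thus $Y\times\T^{k+1}$ can be displaced from $\{p=0\}$.
\end{proof}

\subsection{The selector}

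\begin{definition}
For $K\in\mathcal H$ put $\sigma(K)=\inf\{\,b\in\R\mid K\preceq b\,\}\in[-\infty,\infty)$.
\end{definition}

By Lemma \ref{lem:basic}, for all $K,K'\in\mathcal H$ and $b\in\R$,
\begin{equation}\label{eq:lipschitz}
\sigma(K)\le\max K,\quad\sigma(K+b)=\sigma(K)+b,\quad\sigma(K)\le\sigma(K')+\max(K-K').
\end{equation}

\begin{proposition}\label{prop:lower}
If a compact set $Y\subset M$ is $\infty$-stably non-displaceable, then $\sigma(K)\ge\min_{[0,1]\times Y}K$ for all $K\in\mathcal H$.
\end{proposition}

\begin{proof}
Otherwise $K\preceq b$ for some $b<\min_{[0,1]\times Y}K$.
Choose $f\in C^\infty(M)$ with $f\le K-b$ and $\min_Yf>0$.
Then $f\preceq0$.
Let $(F,Q)$ be a family over $\tau\in[0,1]$ which witnesses this.

Choose a function $w(t)$ of integral one supported in $(0,\frac12)$, and a reparametrization $g$ vanishing on $[0,\frac12]$.
Define
\[
\hat F_{\tau,\xi}=
\begin{cases}
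(\tau+1)(g'-w)f&\text{if }-1\le\tau\le0,\\
(\tau-1)wf+(F_{\tau,\xi})^g&\text{if }0\le\tau\le1.
\end{cases}
\]
The family $(\hat F,Q)$ joins $0$ to $0$.
Since $f$ is preserved by its own flow, $D_\tau=0$ for $\tau\le0$.
For $\tau\ge0$, a critical trajectory $\gamma$ consists of a flow line of $f$ followed by a critical trajectory of $(F,Q)$, so $D_\tau(\gamma)\ge f(\gamma(0))$.
Lemma \ref{lem:loop} now contradicts the hypothesis on $Y$.
\end{proof}

\section{Variation of the selector}\label{sec:variation}

If $M$ is weakly exact, a contractible periodic trajectory $\gamma$ of $K$ has the action $\mathcal A_K(\gamma)=\int_0^1K(t,\gamma(t))\,dt-\int_D\omega$, where $\partial D=\gamma$.

\begin{theorem}\label{thm:variation}
Let $K,G\in\mathcal H$ and $\sigma(K)>-\infty$. Assume one of the following.
\begin{enumerate}
\item[(A)] $\int_0^1G(t,\gamma(t))\,dt\le0$ for every contractible periodic trajectory $\gamma$ of $K$.
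\item[(B)] $M$ is weakly exact, and this inequality holds for every contractible periodic trajectory of $K$ with action $\sigma(K)$.
\end{enumerate}
Then
\[
\limsup_{\varepsilon\downarrow0}\frac{\sigma(K+\varepsilon G)-\sigma(K)}{\varepsilon}\le0 .
\]
\end{theorem}

\begin{corollary}\label{cor:variation}
Let $K\in\mathcal H$ and $\sigma(K)>-\infty$.
\begin{enumerate}
\item If $G\in\mathcal H$ vanishes along all contractible periodic trajectories of $K-sG$ for all $s\in[0,1]$, then $\sigma(K)\le\sigma(K-G)$.
\item If $M$ is weakly exact, then $\sigma(K)$ is the action of a contractible periodic trajectory of $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{eq:lipschitz}, the function $s\mapsto\sigma(K-G+sG)$ is finite and continuous on $[0,1]$.
By case (A) its upper right derivative is nowhere positive, so it is non-increasing.
(2) Otherwise (B) holds vacuously for $G=1$, whereas $\sigma(K+\varepsilon)=\sigma(K)+\varepsilon$.
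\end{proof}

To prove Theorem \ref{thm:variation}, we add a penalty to a family witnessing $K\preceq b$.
The penalty is charged unless the trajectory is almost closed, contractible and, in case (B), of action close to $\sigma(K)$.
It depends on the positions of the trajectory at many times, and we read off these positions with Lagrange multipliers.
The essential feature is that the admissible size of the penalty does not depend on the family.

We treat both cases together.
In case (A), all statements about actions and about the function $S$ below are to be omitted.

\subsection{Choice of constants}

Embed $M$ in some $\R^r$.
Let $\pi\colon\mathcal T\to M$ be the nearest point projection of a tubular neighborhood, and put $\Omega=\pi^*\omega$.
Fix $\rho>0$ such that $\mathcal T$ contains the closed $20\rho$-neighborhood of $M$ and $\pi$ is $2$-Lipschitz there.
If the endpoints of a trajectory $\gamma$ are within $2\rho$ of each other, we close it up by a straight segment to a loop $\bar\gamma$ in $\mathcal T$.
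If $\bar\gamma$ is contractible, we define the action of $\gamma$ by integrating $\Omega$ over a disc bounded by $\bar\gamma$.

Write $\sigma=\sigma(K)$ and fix $\eta>0$.
By compactness and the hypothesis, there is $\delta\in(0,\rho)$ with the following property.
\begin{itemize}
\item[$(*)$] Let $\gamma$ be a trajectory of $K+\varepsilon'G$, where $0\le\varepsilon'\le\delta$. If $|\gamma(1)-\gamma(0)|\le2\delta$, the loop $\bar\gamma$ is contractible, and the action of $\gamma$ is within $2\delta$ of $\sigma$, then $\int_0^1G(t,\gamma(t))\,dt\le\eta$.
\end{itemize}
The letter $\Lambda$ denotes various constants \emph{depending only on $M\subset\R^r$, $\omega$, $\rho$ and $\delta$}.
Let $0<\varepsilon\le\delta$ and $\lambda_0=(2\max|G|+1)\varepsilon$.
We take $\varepsilon$ so small that $\lambda_0\le1$ and that $\lambda_0$ satisfies finitely many smallness conditions involving only such constants.
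We shall prove
\begin{equation}\label{eq:goal}
\sigma(K+\varepsilon G)\le\sigma+2\eta\varepsilon .
\end{equation}
Since $\eta$ is arbitrary, this gives the theorem.

Let $b\in(\sigma,\sigma+\delta/4)$, and let $(F,Q)$ be a family over $\tau\in[1,2]$ witnessing $K\preceq b$.
Extend it to $[0,3]$ by
\[
F_{\tau,\xi}=K+(1-\tau)\varepsilon G\quad(0\le\tau\le1),\qquad F_{\tau,\xi}=b\quad(2\le\tau\le3).
\]
Let $\lambda(\tau)$ be the piecewise linear function with values $0,\lambda_0,\lambda_0,0$ at $\tau=0,1,2,3$.
The set
\[
\Xi=\{\,\xi\mid|dQ(\xi)|\le\sup|\partial_\xi F|+3\,\}
\]
is compact.
Choose a compactly supported $\psi\colon\R^k\to[0,1]$ with $\psi=1$ near $\Xi$ and $|d\psi|\le1$.

Next fix a subdivision of the time interval $[0,1]$.
We take it so fine that, for all $\tau$ and all $\xi$ near $\supp\psi$, the flow of $F_{\tau,\xi}$ within any one subinterval is $2$-Lipschitz and moves points by at most $\rho/2$.
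Repeat each endpoint of $[0,1]$ a further $d$ times, so that the subdivision reads
\[
0=t_0=\dots=t_d<t_{d+1}<\dots<t_{m-d}=\dots=t_m=1 .
\]
Let $\phi_i$ be the flow of $F_{\tau,\xi}$ from time $t_i$ to time $t_{i+1}$, and put $\phi_m=\mathrm{id}$.
The number $m-2d$ of non-trivial steps is fixed.
We write $o(1)$ for quantities which tend to zero as $d\to\infty$, uniformly in $\tau$ and in the trajectories considered, with all earlier choices fixed.

\subsection{The penalty function}

A \emph{chain} is a point $s=(s_0,\dots,s_m)\in(\R^r)^{m+1}$, with indices read modulo $m+1$.
We use the norm $\max_i|s_i|$.
A chain is \emph{fine} if, for all $i$, the point $s_i$ is within $\rho$ of $M$ and $|s_{i+1}-s_i|\le\rho$.
Let $\mathcal C$ be the set of fine chains whose closed polygon is contractible in $\mathcal T$, and let $\mathcal V$ be its open $3\rho$-neighborhood.
A linear homotopy shows that the polygon of each chain in $\mathcal V$ is contractible in $\mathcal T$.
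In particular, every fine chain in $\mathcal V$ lies in $\mathcal C$.
Mollifying a function of the distance to $\mathcal C$, we obtain a smooth function $\theta$ with values in $[0,1]$ such that
\[
\supp\theta\subset\mathcal V,\qquad\theta=1\text{ near }\mathcal C,\qquad|\partial_{s_i}\theta|\le1/\rho .
\]

Let $s\in\mathcal V$, and let $\xi$ be near $\supp\psi$.
The \emph{broken loop} of $s$ is obtained as follows.
For each $i$, follow the trajectory $\gamma_i$ of $F_{\tau,\xi}$ from $\pi s_i$ to $\phi_i(\pi s_i)$, and then the straight segment to $\pi s_{i+1}$.
Denote the length of this segment by $j_i$.
This part of the loop and the $i$-th side of the polygon both lie in the ball of radius $15\rho$ about $\pi s_i$.
Hence the broken loop is homotopic to the polygon in $\mathcal T$, and it bounds a disc $D$.
Define
\[
S(\tau,\xi,s)=Q(\xi)+\sum_{i=0}^{m-1}\int_{t_i}^{t_{i+1}}F(\tau,\xi,t,\gamma_i(t))\,dt-\int_D\Omega .
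\]
When the loop varies, the contributions of $F$ and of $\Omega$ cancel along each $\gamma_i$ by Hamilton's equation.
A straight segment contributes at most $\Lambda$ times its length times the speed of its endpoints.
Since $\pi$ and $\phi_i$ are $2$-Lipschitz, we obtain
\begin{equation}\label{eq:dS}
|\partial_{s_i}S|\le\Lambda(j_{i-1}+j_i).
\end{equation}
Only the $\phi_i$ with $d\le i<m-d$ depend on $\nu=(\tau,\xi)$. Therefore
\begin{equation}\label{eq:dSnu}
\partial_\nu S=\partial_\nu Q+\sum_i\int_{t_i}^{t_{i+1}}\partial_\nu F(\nu,t,\gamma_i(t))\,dt+O\Bigl(\sum_{d\le i<m-d}j_i\Bigr),
\end{equation}
where the implied constant does not depend on $d$.

Choose cut-off functions $\zeta\colon\R^r\to[0,1]$ and $\beta\colon\R\to[0,1]$ with derivatives bounded by $\Lambda$.
We require them to be supported in the open balls of radius $\delta$ about $0$ and $\sigma$, respectively, and to equal $1$ on the concentric closed balls of radius $\delta/2$.
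The \emph{penalty} is
\[
\chi(\tau,\xi,s)=1-\psi(\xi)\,\theta(s)\,\zeta(s_m-s_0)\,\beta\bigl(S(\tau,\xi,s)\bigr).
\]
The product is extended by zero, and in case (A) the factor $\beta$ is replaced by $1$.
The function $1-\chi$ has compact support.
By \eqref{eq:dS} and $j_i\le15\rho$,
\begin{equation}\label{eq:dchi}
0\le\chi\le1,\qquad|\partial_{s_i}\chi|\le\Lambda .
\end{equation}

\subsection{Proof of Theorem \ref{thm:variation}}

Choose disjoint closed intervals $J_0<\dots<J_m$ in $(0,1)$, functions $w_i\ge0$ of integral one supported in $J_i$, and a reparametrization $g$ equal to $t_i$ on $J_i$.
Define a new family, with auxiliary variables $(\xi,s,v)$ where $v\in(\R^r)^{m+1}$, by
\[
\tilde F=(F_{\tau,\xi})^g(t,x)+\sum_{i=0}^mw_i(t)\langle v_i,x\rangle+\lambda(\tau)\chi(\tau,\xi,s),\qquad
\tilde Q=Q(\xi)-\sum_{i=0}^m\langle s_i,v_i\rangle .
\]
The derivative of $\tilde F$ in $(\xi,s,v)$ is bounded, as required.
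We write $\tilde D$ for the quantities $D$ of this family.

Let $\gamma$ be a critical trajectory of $(\tilde F,\tilde Q)$.
Criticality in $v$ and in $s$ means
\begin{equation}\label{eq:crit}
s_i=\int_0^1w_i(t)\gamma(t)\,dt,\qquad v_i=\lambda\,\partial_{s_i}\chi .
\end{equation}
Moreover $\xi\in\supp\psi$.
Indeed, otherwise $\chi=1$ nearby, and criticality in $\xi$ would give $\xi\in\Xi$.
We establish \eqref{eq:goal} in four steps.

\begin{step}\label{step:decay}
We have $|v_i|\le\Lambda\lambda_0\,2^{-\min\{i,m-i\}}$ for all $i$.
\end{step}

By \eqref{eq:dchi} and \eqref{eq:crit}, $|v_i|\le\Lambda\lambda_0$.
During $J_i$, the trajectory follows the Hamiltonian flow of $\langle v_i,\cdot\rangle$ for unit time, along a curve of length at most $\Lambda|v_i|$.
Call its endpoints $x_i^-$ and $x_i^+$.
By \eqref{eq:crit}, both $s_i$ and $\pi s_i$ are within $\Lambda|v_i|$ of $x_i^\pm$.
Also $x_{i+1}^-=\phi_i(x_i^+)$ for $i<m$.

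If $(\tau,\xi,s)\notin\supp(1-\chi)$, then $v=0$, and we put $\mu=0$.
Otherwise $s\in\mathcal V$ and $|s_m-s_0|<\delta$.
For $i<m$ we have $|s_{i+1}-s_i|\le\rho/2+\Lambda\lambda_0$.
As $\lambda_0$ is small, $s$ is fine.
Hence $s\in\mathcal C$ and $\theta=1$ near $s$.
In case (A) this gives $v_i=0$ for $0<i<m$, and we again put $\mu=0$.
In case (B) it gives
\[
v_i=\mu\,\partial_{s_i}S\quad(0<i<m),\qquad\mu=-\lambda\,\psi\,\zeta\,\beta'(S),\qquad|\mu|\le\Lambda\lambda_0 .
\]
The relation $x_{i+1}^-=\phi_i(x_i^+)$ yields
\begin{equation}\label{eq:jump}
j_i\le\Lambda(|v_i|+|v_{i+1}|)\qquad(0\le i<m).
\end{equation}
By \eqref{eq:dS} and the smallness of $\lambda_0$, we have $|\mu|\le\frac12$ and
\[
|v_i|\le\tfrac12\max\{|v_{i-1}|,|v_i|,|v_{i+1}|\}\qquad(0<i<m).
\]
So $\max_{l\le i\le m-l}|v_i|$ is at least halved whenever $l$ increases by one.
This proves Step \ref{step:decay}.

\begin{step}\label{step:compare}
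Let $\gamma_*$ be the trajectory of $F_{\tau,\xi}$ starting at $x_d^+$.
For large $d$ we have $\xi\in\Xi$ and
\[
D_\xi(\gamma_*)=o(1),\qquad\tilde D_\tau(\gamma)=(1+\mu)D_\tau(\gamma_*)+\lambda'(\tau)\chi+o(1).
\]
If $s\in\mathcal C$, then $\bar\gamma_*$ is contractible and
\begin{gather*}
|\gamma_*(1)-\gamma_*(0)|\le|s_m-s_0|+\Lambda\lambda_0+o(1),\\
|S-Q(\xi)-\mathcal A_{F_{\tau,\xi}}(\gamma_*)|\le\Lambda\lambda_0+o(1).
\end{gather*}
\end{step}

Step \ref{step:decay} gives $\sum_i|v_i|\le\Lambda\lambda_0$ and $\sum_{d\le i\le m-d}|v_i|=o(1)$.
The number of non-trivial steps is fixed.
Hence the parts of $\gamma$ between the intervals $J_i$, after undoing the reparametrization, are $o(1)$-close to the corresponding parts of $\gamma_*$.
The same holds for the pieces $\gamma_i$ of the broken loop with $d\le i<m-d$.
Together with \eqref{eq:dSnu} and \eqref{eq:jump}, this gives the formula for $\tilde D_\tau$, and also
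\[
0=\tilde D_\xi(\gamma)=(1+\mu)D_\xi(\gamma_*)-\lambda\,\theta\,\zeta\,\beta\,d\psi+o(1).
\]
Thus $|D_\xi(\gamma_*)|\le3$ for large $d$, which implies $\xi\in\Xi$.
Then $d\psi(\xi)=0$, and so $D_\xi(\gamma_*)=o(1)$.

Let $s\in\mathcal C$.
The broken loop consists of a part $o(1)$-close to $\gamma_*$, two polygonal paths of total length at most $\Lambda\lambda_0$, and the segment from $\pi s_m$ to $\pi s_0$.
Contracting the two short paths deforms it to $\bar\gamma_*$ within $\mathcal T$ and sweeps out an area of at most $\Lambda\lambda_0+o(1)$.
The remaining assertions follow.

\begin{step}\label{step:sign}
We have $\tilde D_\tau(\gamma)\ge-2\eta\varepsilon-o(1)$ for $\tau\in[0,1]$, and $\tilde D_\tau(\gamma)\ge-o(1)$ for $\tau\in[1,3]$.
\end{step}

Let $\tau\in[1,2]$. Then $\lambda'=0$.
The triple $(\tau,\xi,\gamma_*(0))$ lies in the compact set $[1,2]\times\Xi\times M$, and $D_\tau\ge0$ wherever $D_\xi=0$.
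So $D_\xi(\gamma_*)=o(1)$ implies $D_\tau(\gamma_*)\ge-o(1)$, as required.

On the other two intervals $F$ does not depend on $\xi$.
There $dQ(\xi)=o(1)$, and hence $Q(\xi)=o(1)$.

Let $\tau\in[0,1]$. Then $\lambda'=\lambda_0$ and $D_\tau(\gamma_*)=-\varepsilon\int_0^1G(t,\gamma_*(t))\,dt$.
If $\chi=1$, then
\[
\tilde D_\tau(\gamma)\ge-\tfrac32\varepsilon\max|G|+\lambda_0-o(1)\ge-o(1).
\]
If $\chi<1$, then $s\in\mathcal C$, $|s_m-s_0|<\delta$ and $|S-\sigma|<\delta$.
By Step \ref{step:compare}, property $(*)$ applies to $\gamma_*$ when $d$ is large.
Since $\chi\ge0$, we get $\tilde D_\tau(\gamma)\ge-\frac32\eta\varepsilon-o(1)$.

Let $\tau\in[2,3]$. Then $\gamma_*$ is constant, its action is $b$, and $D_\tau(\gamma_*)=0$.
All $s_i$ are within $\Lambda\lambda_0$ of one point of $M$.
Hence $s\in\mathcal C$ and $|s_m-s_0|\le\delta/2$.
Moreover $|S-\sigma|\le\delta/4+\Lambda\lambda_0+o(1)\le\delta/2$ for large $d$.
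As $\psi(\xi)=1$, we conclude that $\chi=0$ and $\tilde D_\tau(\gamma)=o(1)$.

\begin{step}
We have $K+\varepsilon G\preceq b+2\eta\varepsilon+o(1)$.
\end{step}

At $\tau=0$ and $\tau=3$ we have $\tilde F=E^g+\sum_iw_i\langle v_i,x\rangle$, where $E=K+\varepsilon G$ and $E=b$, respectively.
Prolong the family at each end by scaling the last sum down to zero.
On these new intervals, criticality in $s$ forces $v=0$, so $\tilde D_\tau=0$ on critical trajectories.
Then pass from $E^g$ to $E$ by Lemma \ref{lem:basic}(3).
The resulting family joins $K+\varepsilon G$ to $b$, and the assertion follows from Step \ref{step:sign} and Lemma \ref{lem:basic}(2).

Letting $d\to\infty$ gives $\sigma(K+\varepsilon G)\le b+2\eta\varepsilon$.
The conditions imposed on $\varepsilon$ involve neither $b$ nor the family $(F,Q)$.
We may therefore let $b\downarrow\sigma$ and obtain \eqref{eq:goal}.
\qed

\section{Annular capacity}\label{sec:capacity}

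We use the following observation twice.
If $X\subset N$ is $\infty$-stably non-displaceable, then so is $\{p=p^0\}\times X$ in $(\R/P\Z)^l\times\T^l\times N$, for any $P>0$, $l\ge1$ and $p^0$.
Indeed, a $k$-stable displacement of this set lifts to the covering $T^*\T^l\times N\times T^*\T^k$.
After a translation in $p$ and a cut-off, it becomes a $(k+l)$-stable displacement of $X$.

\subsection{Proof of Theorem \ref{thm:main}}

As in \cite{Ka}, which follows an idea of Irie \cite{Ir}, we close up the annulus to a torus and turn the desired trajectories into contractible ones.
By the symmetry $(p,q)\mapsto(-p,-q)$ we may assume $\ell\ge0$.
Put
\[
M=(\R/4R\Z)\times(\R/\Z)\times N,\qquad Y=L_u\times X\subset M .
\]
The set $Y$ is $\infty$-stably non-displaceable, so Proposition \ref{prop:lower} applies and $\sigma$ is finite on $\mathcal H$.
If $N$ is weakly exact, then so is $M$.

Suppose first that $\ell=0$.
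A constant trajectory outside the support of $H$ has action $0$, which settles everything except the action bound for $c>0$.
In that case extend $H$ by zero to $M$.
Then $\sigma(H)\ge c$, and Corollary \ref{cor:variation}(2) gives a contractible periodic trajectory of action at least $c>0$.
It must lie in $A_R\times N$.

Now let $\ell>0$.
Choose $R'\in(|u|,R)$ such that $H$ is supported in $\{|p|<R'\}$, and put $h=\max H$.
Choose $\kappa\colon\R/4R\Z\to\R$ with $\kappa(p)=-\ell p$ on $[-R',R']$ and with exactly two critical points:
\begin{itemize}
\item a maximum at $p_+\in(-R,-R')$, with $\kappa(p_+)<R\ell$;
\item a minimum at $p_-\in(R',R)$, with $\kappa(p_-)<-R\ell-h$.
\end{itemize}
Define $K\in\mathcal H$ by
\[
K(t,p,q,x)=H(t,p,q+\ell t,x)+\kappa(p),
\]
where $H$ is extended by zero.
By Proposition \ref{prop:lower},
\begin{equation}\label{eq:lowerK}
\sigma(K)\ge c-u\ell\ge R\ell .
\end{equation}

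The region $\{|p|<R'\}$ is invariant under the flow of $K$.
The substitution $q(t)\mapsto q(t)+\ell t$ identifies the contractible periodic trajectories of $K$ in this region with the periodic trajectories of $H$ in the class $(\alpha_\ell,0_N)$.
It preserves actions when these are defined.
Outside this region, the contractible periodic trajectories of $K$ are the constant ones at $p=p_\pm$, and their actions are less than $R\ell$.
In the weakly exact case, the theorem thus follows from \eqref{eq:lowerK} and Corollary \ref{cor:variation}(2).

For general $N$, suppose that $H$ has no periodic trajectory in $(\alpha_\ell,0_N)$.
By the choice of $\kappa(p_-)$, there is a function $\kappa_1$ with the following properties.
It equals $\kappa$ outside a compact subset of $(p_+,p_-)$, it has negative derivative on $(p_+,p_-)$, and it equals $-\ell p-h$ on $[-R',R']$.
Put $G=\kappa-\kappa_1$.
On $\{|p|\le R'\}$ the function $G$ is constant.
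Elsewhere $K-sG=(1-s)\kappa+s\kappa_1$, which for $s\in[0,1]$ is critical only at $p_\pm$.
So all contractible periodic trajectories of $K-sG$ lie in $\{p=p_\pm\}$, where $G=0$.
Corollary \ref{cor:variation}(1) gives
\[
\sigma(K)\le\sigma(K-G)\le\max(K-G)=\kappa(p_+)<R\ell ,
\]
which contradicts \eqref{eq:lowerK}.
\qed

\subsection{Proof of Theorem \ref{thm:capacity}}

Theorem \ref{thm:main} gives the upper bounds.
For the lower bounds we use Hamiltonians $H=f(p)$, as in \cite{KO}.
Assume $\ell\ge0$.
The periodic trajectories of $H$ in $(\alpha_\ell,0_N)$ lie at the levels $p$ with $f'(p)=\ell$, and they have action $f(p)-\ell p$.

If $0<c<R\ell+u\ell$, there is a compactly supported $f$ on $(-R,R)$ with $f(u)=c$ and $f'<\ell$.
It has no such trajectory.
If $a>R\ell$ and $0<c<a+u\ell$, there is a compactly supported $f$ with $f(u)=c$ and $f(p)<a+\ell p$ for all $p$.
All its trajectories in the class have action less than $a$.
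\qed

\subsection{Proof of Theorem \ref{thm:iff}}

(1)$\Rightarrow$(2).
For $e=0$ both sides of \eqref{eq:conj} vanish, so let $e\ne0$.
Choose $A\in GL_n(\Z)$ with $Ae=(\ell,0,\dots,0)$ and $\ell>0$.
In the symplectic coordinates $(p',q')=((A^{\mathsf T})^{-1}p,Aq)$ we have $\langle e,p\rangle=\ell p_1'$.
Hence $I_{\mathbf R}$ lies in $\{|p_1'|<R\}$, where $R\ell=\sum_iR_i|e_i|$.
Reduce $p_2',\dots,p_n'$ modulo a large number.
This embeds $I_{\mathbf R}\times\T^n\times N$, injectively on $\pi_1$, into $A_R\times N'$, where $N'=\T^{2n-2}\times N$.
Apply Theorem \ref{thm:main} with $u=0$ to the subset $\T^{n-1}\times X$ of $N'$ and to Hamiltonians extended by zero.
The trajectory obtained is non-constant, so it lies in the original domain.
Thus $C(N,X,\mathbf R;e)\le\sum_iR_i|e_i|$.

Conversely, let $0<c<\sum_iR_i|e_i|$, and choose $v\in I_{\mathbf R}$ with $\langle e,v\rangle>c$.
Write $p=yv+p^\perp$ with $p^\perp\perp v$.
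Take $f(p)=f_1(y)f_2(p^\perp)$, where $f_1$ is supported in $(-1,1)$ with $f_1(0)=c$ and $f_1'<\langle e,v\rangle$.
Here $f_2$ takes values in $[0,1]$, satisfies $f_2(0)=1$, and has support so small that $\supp f\subset I_{\mathbf R}$.
Then $f(0)=c$ and $df(v)<\langle e,v\rangle$.
So $\nabla f\ne e$ everywhere, and $f$ has no periodic trajectory in $(e,0_N)$.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1).
This is the argument of \cite[Proposition 3.3.2]{BPS}.
Suppose that $X$ is $n$-stably displaceable.
For large $\mathbf R$ there is a compactly supported Hamiltonian $G$ on $I_{\mathbf R}\times\T^n\times N$, vanishing for $t$ near $0$ and $1$, whose time-one map $\varphi_G^1$ displaces a neighborhood $U$ of $\T^n\times X$.
Since $X_G$ is bounded, $G$ has no periodic trajectory in $(e,0_N)$ when $|e|$ is large.

Let $f$ be supported in $U$ and equal to $1$ on $\T^n\times X$.
The isotopy $\varphi_f^{ct}\varphi_G^t$ is generated by $cf+G_t\circ\varphi_f^{-ct}$, which is at least $c+\min G$ on $\T^n\times X$.
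Because $U$ is displaced, the fixed points of $\varphi_f^c\varphi_G^1$ are those of $\varphi_G^1$, for every $c$.
By continuity, the classes of their trajectories do not depend on $c$.
Hence $C(N,X,\mathbf R;e)=\infty$.
\qed

\section{Surfaces}\label{sec:surface}

We use two known sources of $\infty$-stably non-displaceable sets.
\begin{itemize}
\item[(a)] A non-contractible simple closed curve in a closed surface. On the associated annular covering it lifts to the zero section of $T^*S^1$, and the zero section of $T^*\T^{k+1}$ is non-displaceable \cite{LS}.
\item[(b)] A closed subset of $S^2$ whose complement is a finite disjoint union of displaceable open discs. Such a set is a stable stem, and hence heavy \cite[Section 1]{EP}.
\end{itemize}

\subsection{Displacing discs}

The next proof uses conjugation by a non-Hamiltonian flow, a device I know from \cite{LP}.

\begin{lemma}\label{lem:disc}
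Every smoothly embedded closed disc $D$ in a closed surface $N$ of positive genus is stably displaceable.
\end{lemma}

\begin{proof}
Choose a non-separating annulus containing $D$ in its interior.
Cutting off its action coordinate gives a function $h\in C^\infty(N)$ whose trajectories starting in $D$ are loops homologous to the core.
Choose a closed $1$-form $\nu$ which vanishes near $D$ and has period $1$ on the core.
Let $g_\tau$ be the symplectic flow of the vector field $Z$ defined by $\iota_Z\omega_N=-\nu$.
It fixes $D$ pointwise.

Consider the family $F_\tau=h\circ g_\tau^{-1}$, with $k=0$.
A trajectory of $F_\tau$ starting in $D$ has the form $g_\tau\circ\gamma$, where $\gamma$ is a trajectory of $h$ starting in $D$.
On it,
\[
D_\tau=-\int_0^1dh_{\gamma(t)}(Z)\,dt=\int_\gamma\nu=1 .
\]
Follow this family for $0\le\tau\le T$, and then return linearly to $h$ in unit time.
On the return path $D_\tau\ge-2\max|h|$.
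For $T>2\max|h|$, Lemma \ref{lem:loop} applies.
\end{proof}

\begin{lemma}\label{lem:sphere}
Let $S^2$ have area $1$, and let $D_1,\dots,D_l$ be disjoint smoothly embedded closed discs, each of area less than $\frac12$.
Then their union is stably displaceable.
\end{lemma}

\begin{proof}
Let $z\colon S^2\to[-\frac12,\frac12]$ be the height function, which generates a rotation $\mathrm{rot}_t$ of period one.
By Moser's theorem we may assume that $D_i\subset z^{-1}(I_i)$ for disjoint closed intervals $I_i$.
On $S^2\times T^*S^1$ put
\[
\Psi(x,p,q)=\bigl(\mathrm{rot}_{2q}(x),\,p-2z(x),\,q\bigr).
\]
The loop $q\mapsto\mathrm{rot}_{2q}$ is contractible in $SO(3)$.
Suspending a null-homotopy, with Hamiltonians of mean zero, gives a Hamiltonian isotopy $\Psi_t$ from the identity to $\Psi$ which changes $p$ by at most a constant $B$.
(Compare the treatment of compressible actions in \cite{EP}.)

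The map $\Psi^{-m}$ takes $D_i\times L_0$ into $\{p\in2mI_i\}$.
If no $I_i$ contains $0$, we are done.
Otherwise let $0\in I_1=[z_-,z_+]$, and choose $\eta>0$ such that the other intervals miss $[z_--\eta,z_++\eta]$.
Take $m$ with $2m\eta>B$.
The slab
\[
W=\{\,2m(z_--\eta)<p<2m(z_++\eta)\,\}
\]
contains $\{p=0\}$ and is disjoint from $\Psi^{-m}(D_i\times L_0)$ for $i\ne1$.

Running the isotopy $\Psi_t$ a total of $m$ times moves $\Psi^{-m}(D_1\times L_0)$ back to $D_1\times L_0$.
Next move $D_1$ into $\{z>0\}$ by a Hamiltonian isotopy of $S^2$, and run $\Psi_t$ once more.
The set ends in $\{p<0\}$.
Throughout this motion its $p$-coordinate stays within $B$ of $2mI_1$, so it stays in $W$.
Cut off the motion to have support in $W$, and compose it with $\Psi^{-m}$.
This displaces all the sets $D_i\times L_0$ from $\{p=0\}$ at once.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}

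Let $X$ be $k$-stably displaceable.
Then so is some compact neighborhood $V$ of $X$ with smooth boundary.

Suppose that $N$ has positive genus.
By (a), every simple closed curve in $V$ is contractible.
In particular, each component of $\partial V$ bounds a disc.
The complement of these discs is connected, misses $\partial V$ and contains a non-contractible simple closed curve.
It is therefore disjoint from $V$.
So $V$ lies in a finite disjoint union of discs, and hence in a single disc.
Lemma \ref{lem:disc} shows that $X$ is stably displaceable.
(By \cite[Proposition 6]{HLS}, the subsets of discs are exactly the non-heavy sets.)

Suppose that $N=S^2$, of area $1$.
We may assume that no component of $\partial V$ bisects the area.
The complement of a component $V_0$ of $V$ is a finite disjoint union of open discs.
By (b), one of them has area greater than $\frac12$.
Hence $V_0$ lies in a closed disc of area less than $\frac12$ bounded by a component of $\partial V_0$.
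Any two such discs are nested or disjoint, so Lemma \ref{lem:sphere} applies to the maximal ones.

Finally, if $X$ is not $n$-stably displaceable, then it is not stably displaceable.
By what we have just shown it is $\infty$-stably non-displaceable, and Theorem \ref{thm:iff} gives \eqref{eq:conj}.
\qed

\end{document}
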